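# Two copies instead of a stable manifold: a short proof of the Crimaldi–Louis–Minelli theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Crimaldi, Louis and Minelli described the long-time behaviour of non-linear reinforced processes with mean-field interaction. Under their hypotheses the system converges to a stable equilibrium. For sigmoid reinforcement it either synchronizes or splits into exactly two groups. We give a short, self-contained proof that uses no theorem of stochastic approximation. The hard step, non-convergence to unstable equilibria, is usually proved with an invariant manifold. We instead apply one exponential inequality to the difference of two independent copies of the process. This needs only a $C^1$ drift.

## 1. The theorem

Fix $N\ge2$, numbers $\alpha,\beta\ge0$ with $0<\alpha+\beta<1$, and $q\in(0,1]$. Let $f:[0,1]\to[0,1]$ be strictly increasing and $C^1$, and let $r_n\in[0,1]$ satisfy $nr_n\to1$. Put $\gamma=1-\alpha-\beta$. For $z\in K=[0,1]^N$, put
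$$\bar z=\frac1N\sum_h z_h,\qquad p_h(z)=\alpha\bar z+\beta q+\gamma f(z_h).$$
The process starts from any random $Z_0\in K$ and evolves by
$$Z_{n+1}=(1-r_n)Z_n+r_nI_{n+1}.$$
Given the past $\mathcal F_n$, the coordinates $I_{n+1,h}$ are independent Bernoulli variables with means $p_h(Z_n)$.

Set $F(z)=p(z)-z$ and $g(x)=x-\gamma f(x)$. Then
$$Z_{n+1}=Z_n+r_n\big(F(Z_n)+\xi_{n+1}\big),\qquad F_h(z)=\alpha\bar z+\beta q-g(z_h),\tag{1}$$
where $\xi_{n+1}=I_{n+1}-p(Z_n)$ is a bounded martingale difference. The Jacobian $DF(z)$ is symmetric, with
$$\langle DF(z)v,v\rangle=\frac\alpha N\Big(\sum_h v_h\Big)^2-\sum_h g'(z_h)v_h^2.\tag{2}$$

A *zero* is a point $z\in K$ with $F(z)=0$. It is *diagonal* if all its coordinates are equal. It is *unstable* if $DF(z)$ has a positive eigenvalue, and *stable* otherwise. The system *synchronizes* if $Z_n$ converges almost surely to a random diagonal zero.

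We call $f$ *sigmoid* if $f(0)>0$, $f(1)<1$, and, for some $x^*\in(0,1)$, the derivative $f'$ increases strictly on $[0,x^*]$ and decreases strictly on $[x^*,1]$.

**Theorem.**

**(a) Convergence.** There is a diagonal zero. If there are finitely many zeros, then almost surely $Z_n$ and $\frac1n\sum_{k=1}^nI_k$ converge to the same zero.

**(b) Synchronization.** Suppose that $g$ takes each value in $(0,\alpha+\beta)$ at most once. If $(\alpha,q)=(0,1)$, suppose the same of the value $\beta$. Then all zeros are diagonal. If the diagonal zeros are finite in number, the system synchronizes.

**(c) Avoidance of unstable zeros.** If $f(0)>0$ and $f(1)<1$, then $P(Z_n\to z)=0$ for every unstable zero $z$.

**(d) At most two groups.** Let $f$ be sigmoid.

1. All zeros lie in $(0,1)^N$. At most three are diagonal, and at most two of these are stable.
2. If there is a non-diagonal zero, then $g'(0)>0$, $g'(x^*)<0$ and $g'(1)>0$. Moreover, the two critical points $x_1<x_2$ of $g$ satisfy $g(x_1)>0$ and $g(x_2)<\alpha+\beta$.
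3. The coordinates of a stable non-diagonal zero take exactly two values, $a<x_1$ and $b>x_2$. Such a zero exists only if $g'(0)+g'(1)>\alpha$.

In the *boundary case*, where $\alpha=0$ and $\beta q\in\{g(x_1),g(x_2)\}$, the inequalities $g(x_2)<\alpha+\beta$, $a<x_1$ and $b>x_2$ are to be read as weak inequalities.

The source [CLM] presents its main result as a series of theorems. Parts (a), (b) and (c) are its Theorems 2.1, 2.2 and 2.5. Together with (d), they give its Theorems 3.6, 3.7, 3.17 and 3.18 on logistic and cubic reinforcement (Section 5). Its remaining Theorem 3.1, on a concave example, is treated in Section 6.

The provisos in (b) and (d) concern only the non-interacting case $\alpha=0$. They are absent from [CLM], but Section 6 shows that the statements are false without them.

## 2. Previous proofs and what is new

In [CLM], part (a) is deduced from a general convergence theorem of stochastic approximation, as in [KY, Ch. 5]. Part (c) is deduced from Pemantle's theorem [P]. The sigmoid classification uses a five-case analysis, a description of all three-valued zeros, and an appendix on the characteristic polynomial of $DF$.

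The main difficulty lies in (c). The standard proofs, by Pemantle [P], Brandière and Duflo [BD] and Benaïm [B], take a smooth invariant manifold of $\dot z=F(z)$ and measure the displacement from it. They show that the noise creates a displacement and that the drift then keeps it from vanishing.

The version of Raimond and Tarrès [RT, Theorem 2.2.4] extends [P] and corrects [BD]. At a saddle, with the present steps and noise, it needs $F\in C^{1+\nu}$ with $\nu>1/2$. The recent Lyapunov–Perron argument of Qiu, Ma, Milzarek and Zhang [Q] allows $F\in C^1$. However, it needs an absolutely continuous initial law and differentiable random update maps, and neither is available here.

**What is new** is the proof, above all that of (c).

- Part (c) is proved without a flow, an invariant manifold or a change of coordinates. One inequality handles both the noise and the drift, and zero eigenvalues need no separate treatment. The proof covers every $C^1$ function $f$. This is the generality stated in [CLM], and I know of no earlier proof that reaches it.
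- Part (a) follows from one Taylor expansion, applied first to the potential and then to bump functions. No differential equation or limit-set theorem is needed.
- Part (d) follows by evaluating (2) on indicator vectors. No eigenvalue is computed, and all sigmoids are treated at once.

Several ingredients are borrowed. The potential in (a) and the observation behind (b) are from [CLM]. The summability of $r_n|F(Z_n)|^2$ is the standard descent estimate; see, for example, [BT]. Indefinite quadratic forms are the classical Lyapunov–Chetaev test for instability. Passing from a uniform escape probability to an almost sure statement is also classical, as in [P]. Jin et al. [J] compare two coupled trajectories near a saddle, to obtain finite-time bounds for perturbed gradient descent with a Lipschitz Hessian.

The only probabilistic limit theorems used for the Theorem are the convergence of $L^2$-bounded martingales and Lévy's zero–one law. The latter says that $P(T\mid\mathcal F_m)\to\mathbf 1_T$ almost surely for $T\in\mathcal F_\infty$. We write $E_n$ for conditional expectation given the past up to time $n$.

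## 3. Convergence and synchronization

**Proof of (a).** The point $(x,\dots,x)$ is a zero exactly when
$$G(x):=g(x)-\alpha x-\beta q=0.$$
Since $G(0)\le0\le G(1)$, a diagonal zero exists.

For $\psi\in C^2(K)$, Taylor's formula and (1) give
$$\psi(Z_{n+1})-\psi(Z_n)=r_n\langle\nabla\psi,F\rangle(Z_n)+r_n\langle\nabla\psi(Z_n),\xi_{n+1}\rangle+O(r_n^2).$$
As $\sum r_n^2<\infty$, the middle terms are the increments of an $L^2$-bounded martingale and the last terms are summable. Hence
$$\psi(Z_n)-\sum_{k<n}r_k\langle\nabla\psi,F\rangle(Z_k)\quad\text{converges almost surely.}\tag{3}$$

First take
$$\psi(z)=\frac{\alpha N}2\bar z^2+\beta qN\bar z-\sum_h\int_0^{z_h}g(x)\,dx.$$
This function is bounded and $\nabla\psi=F$, so (3) gives
$$\sum_n r_n|F(Z_n)|^2<\infty\quad\text{almost surely.}\tag{4}$$

Next, for each zero $z$ and each large integer $j$, the closed ball of radius $1/j$ about $z$ contains no other zero. Choose a smooth $\psi_{z,j}$ supported in this ball and equal to $1$ near $z$. Its gradient vanishes near every zero, so compactness gives $|\langle\nabla\psi_{z,j},F\rangle|\le C_{z,j}|F|^2$ on $K$. By (3) and (4), almost surely all of the countably many sequences $\psi_{z,j}(Z_n)$ converge.

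Since $\sum r_n=\infty$, (4) shows that some subsequence of $(Z_n)$ tends to a zero $z$. For this $z$ we must have $\psi_{z,j}(Z_n)\to1$ for all large $j$. Therefore $Z_n\to z$.

Finally, the martingale $\sum_{k\le n}\xi_k/k$ converges, so $\frac1n\sum_{k\le n}\xi_k\to0$ by Kronecker's lemma. Since $I_k=p(Z_{k-1})+\xi_k$ and $p(Z_k)\to p(z)=z$, the averages of the $I_k$ also tend to $z$. ∎

**Proof of (b).** By (1), at any zero $z$,
$$g(z_1)=\dots=g(z_N)=c,\qquad c:=\alpha\bar z+\beta q\in[0,\alpha+\beta].\tag{5}$$
If $z$ is not diagonal, then $0<\bar z<1$. Hence
$$c>0,\qquad\text{and}\quad c<\alpha+\beta\ \text{ unless }(\alpha,q)=(0,1).\tag{6}$$
Also $g$ takes the value $c$ twice, contrary to the hypothesis. So all zeros are diagonal, and (a) gives the last assertion. ∎

## 4. Avoidance of unstable zeros

Linearizing $Z_n-z$ directly does not work. The process may approach $z$ so slowly that the linearization error swamps the noise. Two copies started at the same point avoid this problem: their difference starts at exactly $0$, and its linearization error is small relative to the difference itself.

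**Proof of (c).**

*Step 1: a quadratic form.* Since $f(0)>0$ and $f(1)<1$, there is $\sigma\in(0,1)$ with $p_h(1-p_h)\ge\sigma$ on $K$ for all $h$.

Let $A=DF(z)$. Let $\Pi\ne0$ be the orthogonal projection onto the sum of the eigenspaces of $A$ with positive eigenvalues. Choose $\mu>0$ smaller than all these eigenvalues, and put
$$B=\frac{4N+1}{\sigma}\,\Pi-\mathrm{Id},\qquad Q(v)=\langle Bv,v\rangle.$$
On each eigenspace of $A$, the matrices $B$ and $A-\mu\,\mathrm{Id}$ act as non-zero scalars of the same sign. So $\langle Bv,Av-\mu v\rangle\ge2\delta|v|^2$ for some $\delta>0$ and all $v$.

Now $F(x)-F(y)=\int_0^1DF(y+t(x-y))(x-y)\,dt$, and $DF$ is continuous. Hence $z$ has a closed convex neighbourhood $U$ in $K$ such that
$$\big\langle B(x-y),\,F(x)-F(y)-\mu(x-y)\big\rangle\ge\delta|x-y|^2\qquad(x,y\in U).\tag{7}$$

*Step 2: two copies.* Let $u_m(x)$ be the probability that the process, started from $x\in U$ at time $m$, stays in $U$ forever. Run two independent copies $X,X'$ from $x$ at time $m$. Let $\Gamma_n$ be the event that both lie in $U$ at all times $m,\dots,n$. Then $P(\Gamma_n)\to u_m(x)^2$.

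The difference $D_n=X_n-X_n'$ satisfies
$$D_m=0,\qquad D_{n+1}=D_n+r_n\eta_n,\qquad \eta_n=I_{n+1}-I'_{n+1}-D_n.$$
Here $|\eta_n|^2\le4N$ and $E_n\eta_n=F(X_n)-F(X_n')$. The coordinates of $\eta_n$ are conditionally independent with variances at least $\sigma$. Thus $E_n\langle v,\eta_n\rangle^2\ge\sigma$ for every unit vector $v$. It follows that $E_n|\Pi\eta_n|^2\ge\sigma$, and so
$$E_nQ(\eta_n)\ge1.\tag{8}$$

Define $s_n=2\delta|D_n|^2+r_n$ and
$$R_n=Q(D_{n+1})-(1+2\mu r_n)Q(D_n)=2r_n\langle BD_n,\eta_n-\mu D_n\rangle+r_n^2Q(\eta_n).$$
On $\Gamma_n$ we have
$$E_nR_n\ge r_ns_n,\qquad |R_n|\le Cr_n,\qquad R_n^2\le Cr_n^2s_n,$$
with $C$ independent of $m$, $n$ and $x$. The first bound follows from (7) and (8). The other two hold because $D_n$ and $\eta_n$ are bounded, which gives $R_n=O(r_n|D_n|+r_n^2)$.

Since $e^{-t}\le1-t+t^2$ for $|t|\le1$, whenever $w\ge0$ and $wr_n\le1/(2C)$ we obtain, on $\Gamma_n$,
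$$E_ne^{-wR_n}\le1-wr_ns_n+Cw^2r_n^2s_n\le1-\tfrac12wr_ns_n\le e^{-wr_n^2/2}.\tag{9}$$

*Step 3: iteration.* Take $m$ so large that $1/(2n)\le r_n\le2/n$ for all $n\ge m$. Set
$$w_m=\frac m{4C},\qquad w_{n+1}=\frac{w_n}{1+2\mu r_n}.$$
Then $w_{n+1}r_n\le1/(2C)$ and
$$w_{n+1}Q(D_{n+1})=w_nQ(D_n)+w_{n+1}R_n.$$
As $\Gamma_{n+1}\subset\Gamma_n$ and $D_m=0$, iterating (9) gives
$$E\big[e^{-w_nQ(D_n)}\mathbf 1_{\Gamma_n}\big]\le\exp\Big(-\frac12\sum_{k=m}^{n-1}w_{k+1}r_k^2\Big).\tag{10}$$

Since $\sum r_n=\infty$, we have $w_n\to0$, while $Q(D_n)$ is bounded. So the left side of (10) tends to $u_m(x)^2$.

For $m\le k<2m$ we have $w_{k+1}\ge e^{-4\mu}m/(4C)$ and $r_k\ge1/(4m)$. So for $n\ge2m$ the right side of (10) is at most $e^{-\kappa}$, where $\kappa=e^{-4\mu}/(128C)$. Therefore
$$u_m(x)\le e^{-\kappa/2}<1\qquad\text{for all large }m\text{ and all }x\in U.$$

Let $T_\ell=\{Z_n\in U\text{ for all }n\ge\ell\}$. By the Markov property, $P(T_\ell\mid\mathcal F_m)\le e^{-\kappa/2}$ for all large $m\ge\ell$. Lévy's zero–one law gives $P(T_\ell)=0$. Finally, $\{Z_n\to z\}\subset\bigcup_\ell T_\ell$. ∎

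## 5. Sigmoid reinforcement

**Proof of (d).** Suppose that a stable zero has exactly $k\ge1$ coordinates equal to $x$. Taking $v$ in (2) to be the indicator vector of these coordinates gives
$$g'(x)\ge\alpha k/N.\tag{11}$$
This is our only use of stability. Note also that $g'$ decreases strictly on $[0,x^*]$ and increases strictly on $[x^*,1]$.

*Assertion 1.* We have $g(0)<0$ and $g(1)>\alpha+\beta$. By (5), no zero has a coordinate equal to $0$ or $1$.

The derivative $G'=g'-\alpha$ vanishes at most twice, so $G$ vanishes at most three times. A stable diagonal zero has $G'\ge0$, by (11). The function $G$ is strictly concave on $[0,x^*]$ and strictly convex on $[x^*,1]$. So each of these intervals contains at most one root of $G$ with $G'\ge0$.

*Assertion 2.* Let $a<b$ be two coordinates of a zero. By (5),
$$g(0)<g(a)=c=g(b)<g(1).$$
Hence $g'$ is positive somewhere in $(0,a)$, negative somewhere in $(a,b)$, and positive somewhere in $(b,1)$. So $g'$ vanishes at exactly two points, $0<x_1<x^*<x_2<1$. It is negative between them and positive on $[0,x_1)\cup(x_2,1]$.

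Since $g$ takes the value $c$ twice, $g(x_2)\le c\le g(x_1)$. By (5) and (6), $g(x_1)>0$ and $g(x_2)\le\alpha+\beta$. Equality in the latter forces $\alpha=0$ and $g(x_2)=\beta q$, which is the boundary case.

*Assertion 3.* By (11), a stable zero has no coordinate in $(x_1,x_2)$. The function $g$ is injective on each of $[0,x_1]$ and $[x_2,1]$. So by (5), a stable non-diagonal zero has exactly two coordinate values, $a\le x_1$ and $b\ge x_2$.

If $a=x_1$ or $b=x_2$, then (11) forces $\alpha=0$, and (5) puts us in the boundary case. Finally, adding (11) for $a$ and for $b$ gives
$$g'(0)+g'(1)>g'(a)+g'(b)\ge\alpha.\qquad∎$$

Thus, for a sigmoid $f$ with finitely many zeros, (a) and (c) give almost sure convergence to a stable zero, and (d) describes that zero. If any condition in (d2) fails, then all zeros are diagonal and there are at most three, so the system synchronizes. We now read off the two sigmoid models of [CLM].

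**Logistic reinforcement.** The function $f(x)=1/(1+e^{-\theta(x-x^*)})$, with $\theta>0$ and $0<x^*<1$, is sigmoid. In terms of $g$, the three alternative hypotheses of [CLM, Theorem 3.6] read:

- (S1) $g'(x^*)\ge0$;
- (S2) $g'(0)\le0$ or $g'(1)\le0$;
- (S3) $x_1,x_2$ exist, and $g(x_1)\le0$ or $g(x_2)\ge\alpha+\beta$.

Each negates a condition in (d2), and that theorem follows. Theorem 3.7 of [CLM] assumes finitely many zeros, and its conclusions are (a), (c), (d1) and (d3). Its synchronization condition $\gamma(f'(0)+f'(1))\ge2-\alpha$ is precisely $g'(0)+g'(1)\le\alpha$.

**Cubic reinforcement.** The function $f(x)=1-\theta+(2\theta-1)(3x^2-2x^3)$, with $1/2<\theta<1$, is sigmoid with $x^*=1/2$. Theorem 3.17 of [CLM] is the case $g'(1/2)\ge0$. For Theorem 3.18 it remains to show that there are finitely many zeros.

The equation $F_h(z)=0$ expresses $z_h^3$ as a polynomial in $z$ of total degree at most two. By induction on the degree, every polynomial agrees on the set of zeros with a linear combination of the $3^N$ monomials whose exponents are all at most two. Polynomials can take arbitrary values on any finite set, so there are at most $3^N$ zeros. (This is an elementary form of the count by Sarti and Boissière in [CLM, Appendix C].)

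## 6. Complements

Nothing above depends on this section.

### The provisos at $\alpha=0$ cannot be dropped

For (b), take $N=2$, $\alpha=0$, $\beta=1/4$, $q=1$, $f(x)=x^2$, $r_n=1/(n+4)$ and $Z_0=(1,1/3)$. Then $g(x)=x-\frac34x^2$ takes each value in $(0,1/4)$ once, and there are two diagonal zeros.

The first coordinate stays at $1$. The second has drift $(1-x)(1-3x)/4$, which points towards $1/3$. Hence
$$E(Z_{n,2}-\tfrac13)^2\le\sum_k r_k^2<\tfrac13<(1-\tfrac13)^2.$$
So the second coordinate does not tend to $1$ almost surely, and the system does not synchronize.

In the boundary case of (d), say $\beta q=g(x_i)$, the equation $g(y)=\beta q$ has a second solution $y$, and $g'(y)>0$. By (2), every point of $\{x_i,y\}^N$ is a stable zero. So the strict inequalities in (d3) fail.

### The concave example

Theorem 3.1 of [CLM] concerns
$$f(x)=\frac{x}{\theta(x+x^*)},\qquad \theta>0,\quad 0<\theta x^*\le1,\quad \theta x^*\ge1-\theta.$$
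In one case it needs a condition on the steps that is not stated there. Put $\pi_n=\prod_{k<n}(1-r_k)$.

**Proposition.** If $\beta>0$, then $G$ has a unique root $\hat z$ in $[0,1]$. If $\beta=0$, put $\hat z=(1-\theta x^*)/\theta$. When $\beta=0$ and $\theta x^*<1$, assume that $Z_0\ne0$ and $\sum\pi_n=\infty$. Then $Z_n$ and $\frac1n\sum_{k\le n}I_k$ tend to $(\hat z,\dots,\hat z)$ almost surely.

**Proof.** The functions $g(x)$ and $g(x)-\alpha x$ are strictly convex and vanish at $0$. So each takes every positive value at most once. Thus $G$ has a unique root if $\beta>0$. If $\beta=0$, its roots are $0$ and $\hat z$. In both cases (a) and (b) apply.

It remains to exclude $Z_n\to0$ when $\beta=0$ and $f'(0)=1/(\theta x^*)>1$. Put $S_n=\sum_hZ_{n,h}$. There are $\lambda>1$ and $s>0$ such that $\sum_hp_h(Z_n)\ge\lambda S_n$ whenever $S_n\le s$. In that case, if $t=wr_n\ge0$ is small enough,
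$$E_ne^{-w(S_{n+1}-S_n)}=e^{tS_n}\prod_h\big(1-p_h(Z_n)(1-e^{-t})\big)\le e^{S_n(t-\lambda(1-e^{-t}))}\le1.$$
For a small fixed $\varepsilon>0$, this applies with $w=\varepsilon m$ at all times $n\ge m$. Iterating as in (10),
$$P\big(S_n\le s\text{ for all }n\ge m,\text{ and }S_n\to0\mid\mathcal F_m\big)\le e^{-\varepsilon mS_m}.$$
Lévy's law therefore gives $mS_m\to0$ almost surely on $\{S_n\to0\}$.

On the other hand, $p_1(Z_n)\ge\alpha S_0\pi_n/N$, which is not summable. By the conditional Borel–Cantelli lemma, almost surely $I_{n+1,1}=1$ infinitely often. At those times $S_{n+1}\ge r_n$, so $\limsup mS_m\ge1$. Hence $P(S_n\to0)=0$. ∎

The condition $\sum\pi_n=\infty$ holds for the urn steps $r_n=1/(N_0+n+1)$, $N_0>0$, that motivate the model.

It is also necessary. Suppose that $\beta=0$ and $\sum\pi_n<\infty$, as happens when $r_n=1/n+2/(n\log n)$ for large $n$. From a starting point $x\in(0,1)^N$, all the $I_n$ vanish with probability $\prod_{n,h}(1-p_h(\pi_nx))$. This is positive, because $p_h(\pi_nx)<1$ and $p_h(\pi_nx)=O(\pi_n)$. On that event $Z_n\to0$.
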